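# Sharp Limits on the Universality of Harmonically Trapped Two-Body Spectra in Two and Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the spectrum of two harmonically trapped particles is fixed by their free-space phase shift. The interaction has range $R$ and may be local, non-local or coupled to closed channels. For a given phase shift, the possible values of each level fill an explicit interval of width less than $\Delta=\frac12\mu\omega^2R^2$. This holds in every partial wave and for every trap frequency. We then prove that the Busch formula gives the low-energy levels of all partial waves with an error of order $\Delta$, uniformly in the interaction and therefore also on resonance. We find the best possible constants in both two and three dimensions. We also obtain optimal bounds on the leading trap correction of effective field theory, and show that $N$ traps of length about $b$ determine a point of the phase-shift curve with a guaranteed error of order $(R/b)^{4N}$.

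## 1. Introduction

Relations between confined spectra and scattering data are useful because they do not require knowledge of the forces. The best-known example in cold gases is the formula of Busch *et al.* [1] for two atoms in a harmonic trap, which has been tested in an optical lattice [2]. It has been extended to energy-dependent phase shifts [3] and to higher partial waves [4,5]. Nuclear physicists use it in reverse, to extract phase shifts from computed levels [8–11].

The formula neglects the trap inside the range of the interaction. This raises the question of when the spectrum is universal, by which we mean determined by the phase shift. Yip [5] and Suzuki *et al.* [6] identified an obstruction for angular momentum $l\ge2$, although the latter found only small deviations for a $d$-wave square well. Zinner [7] derived a criterion for all $l\ge2$ and concluded that the formula is reliable only away from resonance. In two dimensions he found strict universality only for $s$ waves.

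Later work has concentrated on removing the error. Luu *et al.* [8] noted that it is not fixed by scattering parameters, and extrapolated numerically in $\omega^2$. Zhang [9] used effective field theory to write it as a double series in the energy and $\omega^2$. This approach has since been extended to charged particles [10]. The coefficients of the series are fitted, and their size is estimated by power counting. For a van der Waals tail there is also a quantum-defect treatment [12]. To our knowledge, none of these approaches gives an error bound valid for every interaction, or decides which spectra are compatible with a given phase shift.

Here we settle both questions. The relevant energy is the trap potential at the edge of the interaction,

$$\Delta=\tfrac12\mu\omega^2R^2=\tfrac12\hbar\omega\,(R/b)^2, \tag{1}$$

where $\mu$ is the reduced mass and $b=\sqrt{\hbar/\mu\omega}$. We first find the exact range of each level over all interactions with the same phase shift. We then show that the Busch formula is accurate to a multiple of $\Delta$ and compute the optimal multiple. For $s$, $p$, $d$ and $f$ waves in three dimensions it is $1$, $1$, $3$ and $5/3$. Thus no restriction to non-resonant interactions is needed. The same conclusion holds for every angular momentum in two dimensions. In the last part we turn to the inverse problem and give an extrapolation in the trap frequency with an explicit error bound.

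The tools are classical. They are $R$-matrix matching and the positivity behind Wigner's causality bound [13,14], phase-equivalent unitary transformations [15], and analytic perturbation theory [16].

## 2. Basic Formalism

We measure lengths in units of $R$ and energies in units of $\hbar^2/2\mu R^2$. With $E=\hbar^2k^2/2\mu$, put

$$z=(kR)^2,\qquad t=(R/b)^4 .$$

In these units $\Delta=t$ and $\hbar\omega=2\sqrt t$. For $r>1$ the reduced radial wave function obeys

$$-u''+\Big[\frac{\nu^2-1/4}{r^2}+tr^2\Big]u=zu, \tag{2}$$

where $\nu=l+\frac12$ in three dimensions and $\nu=|m|$ in two.

The interior Hilbert space is $\mathcal K=L^2(0,1)\oplus\mathbb C^c$, where $c\ge0$ is the number of closed-channel states. An *interaction of range $R$* is a bounded real symmetric operator $V$ on $\mathcal K$. The free-space Hamiltonian is $H=H_0+V$, where $H_0$ is the open-channel radial kinetic energy with the regular condition at the origin. This class contains local and non-local potentials and finite-range two-channel models like that of Ref. [7]. None of our bounds involves the norm of $V$.

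We assume that no eigenstate of $H$ vanishes identically for $r>1$. Such a hidden state would be invisible in scattering, and local potentials never have one.

The trap adds $tr^2$ outside and $tX$ on $\mathcal K$. Here $X=r^2$ in the open channel, and in the closed channels $X$ is the mean-square-radius matrix. Hence

$$0\le X\le1 .$$

At $r=1$ we describe a solution by an angle, normalizing it so that $(u,u')=(\sin\alpha,\cos\alpha)$. Fixing this angle at a value $\alpha_0$ defines a self-adjoint interior Hamiltonian $K(\alpha_0)$, without trap, which has compact resolvent.

Any two interior solutions at the same real energy have zero Wronskian at $r=1$. Since there are no hidden states, the interior solution $\Psi$ is therefore unique up to a factor. It exists and is locally analytic in $z$, because it can be constructed from the resolvent of any $K(\alpha_0)$ that does not have $z$ as an eigenvalue. Let $\alpha(z)$ be its angle, chosen continuously. For $z>0$, matching to the scattering solution gives

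$$\cot\alpha(z)=\frac12+\sqrt z\;\frac{\cos\delta\,J_\nu'(\sqrt z)-\sin\delta\,Y_\nu'(\sqrt z)}{\cos\delta\,J_\nu(\sqrt z)-\sin\delta\,Y_\nu(\sqrt z)} . \tag{3}$$

The left side is meromorphic in $z$. The phase shift $\delta$ thus determines $\alpha$ modulo $\pi$ at negative energies as well.

The solution of Eq. (2) that decays at infinity is

$$w\propto r^{1/2+\nu}e^{-\sqrt t\,r^2/2}\,U(q,1+\nu,\sqrt t\,r^2),\qquad q=\frac{1+\nu}{2}-\frac{E}{2\hbar\omega}, \tag{4}$$

where $U$ is Tricomi's function. We call its angle $\beta(z,t)$ and usually suppress $t$. Green's identity gives

$$\alpha'(z)=\|\Psi\|_{\mathcal K}^2>0,\qquad \beta'(z)=-\int_1^\infty w^2\,dr<0 . \tag{5}$$

### 2.1 Levels Allowed by a Phase Shift

Let $z_0\le z_1\le\dots$ be the trapped levels. Replace the interior trap $tX$ by a constant $s$ with $0\le s\le t$. The new levels $z_n(s)$ are simple and continuous in $s$. They are the solutions of

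$$\alpha(z-s)-\beta(z)=p\pi,\qquad p\in\mathbb Z, \tag{6}$$

so they depend on the interaction only through $\delta$ and $R$. By continuity, the integer $p=p_n$ belonging to level $n$ does not depend on $s$.

Write $z_n^-=z_n(0)$ and $z_n^+=z_n(t)$. Since $0\le tX\le t$, the min-max principle gives $z_n^-\le z_n\le z_n^+$. Differentiating Eq. (6) gives

$$\frac{dz_n(s)}{ds}=P_n(s)=\frac{\alpha'}{\alpha'-\beta'}\in(0,1),$$

which is the probability of finding the pair in the interior.

We now show that the enclosure cannot be narrowed. Let $\mathcal D=C_c^\infty(0,1)\oplus\mathbb C^c$. Let $O$ be a rotation of a finite-dimensional real subspace of $\mathcal D$, extended by the identity on its orthogonal complement. Then $OHO^{-1}-H_0$ is again an interaction of range $R$. The operator $O$ does not change wave functions near or beyond $r=1$, so the new interaction has the same phase shift and no hidden states. Its trapped spectrum is that of the original problem with $X$ replaced by $O^{-1}XO$.

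Choose a real orthonormal basis $e_1,e_2,\dots$ of $\mathcal K$ contained in $\mathcal D$. Let $O_j$ map $e_1,\dots,e_j$ to open-channel functions supported in $(0,1/j)$. Then $X_j=O_j^{-1}XO_j$ satisfies $\|X_j\|\le1$ and $\|X_je_i\|\le j^{-2}$ for $i\le j$. Hence $X_j\to0$ strongly. Using functions supported in $(1-1/j,1)$ instead gives $X_j\to1$ strongly.

A strongly vanishing bounded sequence, multiplied on the right by a compact operator, vanishes in norm. By the resolvent identity, the trapped resolvents therefore converge in norm to those for $s=0$ and $s=t$, respectively. The $n$th level tends to $z_n^-$ or $z_n^+$. Finally, each $O_j$ is joined to the identity by a continuous path of rotations, along which the level varies continuously. We have proved the following.

**Result 1.** *For every partial wave, level and trap frequency,*

$$E_n^-\le E_n\le E_n^+,\qquad E_n^+-E_n^-=\frac{\Delta}{t}\int_0^tP_n(s)\,ds\in(0,\Delta), \tag{7}$$

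*where $E_n^\pm$ follow from $\delta$ and $R$ through Eqs. (3), (4) and (6). Every energy strictly between $E_n^-$ and $E_n^+$ is the $n$th level of some interaction of range $R$ with the same phase shift at all energies.*

No expansion in $R/b$ has been made. Since the interval has positive length, no partial wave is exactly universal.

By monotonicity, the enclosure also gives $\alpha(z_n-t)\le\beta(z_n)+p_n\pi\le\alpha(z_n)$. Hence

$$\alpha(\zeta)=\beta(z_n)+p_n\pi\quad\text{for some }\zeta\in[z_n-t,\,z_n]. \tag{8}$$

A trapped level thus gives the exact free-space angle at an energy that is known to within $\Delta$.

### 2.2 Accuracy of the Universal Equation

Equation (2) has Frobenius solutions

$$\varphi=r^{1/2+\nu}(1+\dots),\qquad\theta=r^{1/2-\nu}(1+\dots),$$

where the dots are series in $r^2$. For integer $\nu$, the solution $\theta$ also contains a multiple of $\varphi\ln r$, and for $\nu=0$ it starts with $r^{1/2}\ln r$. In these cases we fix $\theta$ by requiring that it contain no term $r^{1/2+\nu}$ without a logarithm. Both solutions are entire in $(z,t)$, and their Wronskian is a non-zero constant. The matrix $T(z,t)$ that maps $(A,B)$ to the values $(u,u')$ of $A\theta+B\varphi$ at $r=1$ is therefore entire and invertible.

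The *universal equation* states that the trap solution $w$ and the free-space scattering solution have the same ratio $B/A$, with infinite values allowed. Sections 3 and 4 show that this is the Busch formula. Let $\beta_B(z)$ be the angle of the $t=0$ solution that has the same $(A,B)$ as $w$. The universal equation then reads

$$\alpha(z)-\beta_B(z)\in\pi\mathbb Z. \tag{9}$$

The matrix $T(z,0)T(z,t)^{-1}$ is the identity at $t=0$. Consequently $\beta_B=\beta+\eta(\beta,z,t)$, where $\eta$ is smooth and $\pi$-periodic in $\beta$. For bounded $z$, the functions $\eta$, $\partial_\beta\eta$ and $\partial_z\eta$ are all $O(t)$. On the same range, Eq. (5) and compactness give

$$|\beta'|\ge\int_1^2w^2dr\ge c_0>0 .$$

Thus $\beta_B'=(1+\partial_\beta\eta)\beta'+\partial_z\eta<0$ for small $t$, and $\alpha-\beta_B$ is strictly increasing. None of these estimates involves the interaction.

At $z=0$ and for $\nu>1$, substitution in Eq. (2) gives

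$$\theta=r^{1/2-\nu}\Big[1+\frac{t\,r^4}{8(2-\nu)}+O(t^2)\Big]\quad(\nu\ne2),\qquad \theta=r^{-3/2}\Big[1+\frac t4r^4\ln r+O(t^2)\Big]\quad(\nu=2).$$

At $r=1$ we therefore have $\theta'/\theta=\frac12-\nu+Dt+O(t^2)$, with $D=1/(4-2\nu)$ for $\nu\neq2$ and $D=\frac14$ for $\nu=2$. Define $\sigma=-(2\nu-2)D$ for $\nu>1$ and $\sigma=0$ otherwise, so that

$$\sigma=\begin{cases}0,&\nu\le1,\\ -1/2,&\nu=2,\\ (\nu-1)/(\nu-2),&\text{otherwise.}\end{cases} \tag{10}$$

In Appendix A we prove that, for bounded $z$ and small $t$,

$$\beta(z+\kappa_+t)<\beta_B(z)<\beta(z+\kappa_-t) \tag{11}$$

with constants $\kappa_-<0<\kappa_+$. Given $\epsilon>0$, one may take $\kappa_+=\max(0,\sigma)+\epsilon$ and $\kappa_-=\min(0,\sigma)-\epsilon$ once $|z|$ and $t$ are small enough.

For a level $z_n$, put $y_-=z_n-\max(1,\kappa_+)t$ and $y_+=z_n-\kappa_-t$. With $\zeta$ from Eq. (8) we have $y_-\le\zeta<y_+$. Equation (11) gives $\beta_B(y_-)>\beta(z_n)>\beta_B(y_+)$. Hence

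$$\alpha(y_-)-\beta_B(y_-)<p_n\pi<\alpha(y_+)-\beta_B(y_+).$$

The equation $\alpha-\beta_B=p_n\pi$ therefore has exactly one root $z_n^B$ in the energy range considered, and $y_-<z_n^B<y_+$.

Conversely, suppose $\alpha(y)-\beta_B(y)=p\pi$. By Eq. (11), $\alpha-\beta$ crosses $p\pi$ between $y+\kappa_-t$ and $y+\kappa_+t$. The crossing is some $z_n^-$, so $y=z_n^B$ and

$$\kappa_-t<z_n^--z_n^B<\kappa_+t . \tag{12}$$

There are thus no missing or spurious roots. Together with the examples in Appendix B, this proves the following.

**Result 2.** *Fix a partial wave and an energy range $|kR|\le\Lambda$. There are constants $C$ and $\epsilon_0>0$, depending only on $\nu$ and $\Lambda$, such that the following holds for $R/b<\epsilon_0$ and every interaction of range $R$. The levels $E_n$ and the roots $E_n^B$ of the universal equation correspond one to one, and $|E_n-E_n^B|\le C\Delta$. (At the edge of the range a partner may lie just outside it.)*

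*Moreover, for every $\epsilon>0$,*

$$\min(0,\sigma)-\epsilon<\frac{E_n-E_n^B}{\Delta}<\max(1,\sigma)+\epsilon \tag{13}$$

*whenever $R/b$ and $|kR|$ are below a threshold depending only on $\nu$ and $\epsilon$. Both constants are optimal, even among local potentials.*

## 3. Three Dimensions

For $\nu=l+\frac12$ the scattering solution is proportional to $\sqrt r\,[\cot\delta_l\,J_\nu+(-1)^lJ_{-\nu}]$. Its power series, and the connection formula for $U$ [17, Eq. 13.2.42], give

$$\Big(\frac BA\Big)_{\rm free}=(-1)^l\Big(\frac z4\Big)^{\nu}\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\cot\delta_l,\qquad \Big(\frac BA\Big)_{\rm trap}=-t^{\nu/2}\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\frac{\Gamma(q)}{\Gamma(q-\nu)} .$$

Equation (9) is therefore the familiar formula [1,4–7]

$$k^{2l+1}\cot\delta_l(k)=(-1)^{l+1}\Big(\frac2b\Big)^{2l+1}\frac{\Gamma\big(\frac34+\frac l2-\frac{E}{2\hbar\omega}\big)}{\Gamma\big(\frac14-\frac l2-\frac E{2\hbar\omega}\big)}, \tag{14}$$

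with the left side continued analytically to $E\le0$. By Result 2, its error has the following limiting ranges.

| Partial wave | Range of $(E_n-E_n^B)/\Delta$ |
|---|---|
| $l=0$ | $[0,\,1]$ |
| $l=1$ | $[-1,\,1]$ |
| $l\ge2$ | $[0,\,(2l-1)/(2l-3)]$ |

The worst case is the $d$ wave, where the error is asymptotically at most $\frac32\hbar\omega(R/b)^2$.

It is instructive to compare this with the criteria of Refs. [6,7]. They require the trap-induced part of the singular solution to be small compared with the regular solution. This must fail when the regular component vanishes on resonance. The energy shift, however, is a change of angle of order $t$ divided by the slope $\alpha'-\beta'$, and Eq. (5) keeps that slope away from zero. The failure signals only that a level lying within about $\Delta$ of threshold can have a large *relative* error.

That level can be described explicitly. Take a local potential with a nodeless zero-energy bound state $u_0$, normalized to $u_0(1)=1$, and set $N_i=\int_0^1r^iu_0^2\,dr$. Appendix B shows that, for $\nu>1$,

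$$\lim_{\omega\to0}\frac{E_0-E_0^B}{\Delta}=\frac{N_2-D}{N_0+1/(2\nu-2)} . \tag{15}$$

This can be compared with published numbers. At the first $d$-wave resonance of a square well, $N_0=\frac12$ and $N_2=\frac16+35/(12x^2)$, where $x\approx4.493$ is the first positive zero of $j_1$. The right side of Eq. (15) is then about $1.57$. The well in Ref. [6] has $\Delta=\hbar\omega/900$, so the predicted error is $0.00175\,\hbar\omega$. Table I of that paper lists $0.0017\,\hbar\omega$ for the numerical level and $-0.0001\,\hbar\omega$ for the formula, in agreement.

### 3.1 Bounds on the Leading Trap Correction

Zhang [9] replaces the left side of Eq. (14) by a series $\mathcal C(z,t)=\sum C_{i,j}t^iz^j$. In our setting this function is defined by continuing the *trapped* interior solution to $r>1$ as

$$\bar u=(2l-1)!!\,\theta+\frac{\mathcal C(z,t)}{(2l+1)!!}\,\varphi .$$

We have $\mathcal C(z,0)=k^{2l+1}\cot\delta_l=-1/a_l+\frac12r_lz+\dots$. If $a_l\ne0$, then $\mathcal C$ is analytic near $z=t=0$, so the series converges there.

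Evaluate $\bar u$ and the interior solution $\Psi$ that matches it at $z=t=0$. Define

$$I_i=\int_0^1r^i\Big[(2l-1)!!\,r^{-l}-\frac{r^{l+1}}{(2l+1)!!\,a_l}\Big]^2dr,\qquad i=0,2,$$

where each power $r^n$ is assigned the integral $1/(n+1)$. The exponent $n=-1$ does not occur.

By Eq. (2), the Wronskians $W(\bar u,\partial_z\bar u)$ and $W(\bar u,\partial_t\bar u)$ have radial derivatives $-\bar u^2$ and $r^2\bar u^2$. Both are finite sums of powers of $r$, with constant terms $\partial_z\mathcal C$ and $\partial_t\mathcal C$. By Green's identity in the interior, their values at $r=1$ are $-\|\Psi\|^2$ and $\langle\Psi,X\Psi\rangle$. Therefore

$$\tfrac12r_l=I_0-\|\Psi\|^2,\qquad C_{1,0}=\langle\Psi,X\Psi\rangle-I_2 .$$

Using $0\le X\le1$, we obtain

$$-I_2\le C_{1,0}\le I_0-I_2-\tfrac12r_l . \tag{16}$$

The rotations of Section 2.1 produce every value strictly between these limits without changing the phase shift. The condition that the interval be non-empty is the known causality bound $r_l\le2I_0$ [14]. For an $s$-wave resonance with effective range $r_0$, restoring units gives

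$$-\tfrac13R^3\le C_{1,0}\le\tfrac23R^3-\tfrac12r_0R^2 .$$

## 4. Two Dimensions

Let $\nu=m\ge0$. We write $\psi$ for the digamma function, $(x)_j$ for the rising factorial, and $h_m=\psi(1)+\psi(m+1)$. For $m\geq1$, the series for $Y_m$ [17, Eq. 10.8.1] gives

$$\Big(\frac BA\Big)_{\rm free}=\frac{(z/4)^m}{m!\,(m-1)!}\Big[\pi\cot\delta_m-\ln\frac z4+h_m\Big].$$

For the trap we use [17, Eq. 13.2.9]

$$\Gamma(q)U(q,m+1,x)=\sum_{j=1}^m\frac{(j-1)!\,(1-q+j)_{m-j}}{(m-j)!\,x^j}-\frac{(1-q)_m}{m!}\big[\ln x+\psi(q)-h_m\big]+O(x\ln x).$$

We multiply by $e^{-x/2}$, set $x=\sqrt t\,r^2$, and read off $A$ and $B$ from Eq. (4). Equating the two ratios gives

$$\Big(\frac{kb}2\Big)^{2m}\Big[\pi\cot\delta_m-2\ln\frac{kR}2+h_m\Big]=-(1-q)_m\Big[\psi(q)+2\ln\frac Rb-h_m\Big]+\sum_{j=1}^m\frac{m!\,(1-q+j)_{m-j}}{(-2)^j\,j\,(m-j)!}. \tag{17}$$

For $m=0$, comparing the coefficients of $r^{1/2}\ln r$ and $r^{1/2}$ gives the same equation with an empty sum.

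With $y=E/2\hbar\omega$, the first three cases are

$$\pi\cot\delta_0=\ln y-\psi(\tfrac12-y),\qquad \pi\cot\delta_1=\ln y-\psi(1-y)-\frac1{2y},$$

$$y^2\big[\pi\cot\delta_2-\ln y+\psi(\tfrac32-y)\big]+y+\tfrac14=\tfrac14\Big[\psi(\tfrac32-y)+2\ln\frac Rb-h_2\Big].$$

The first two are the known $s$- and $p$-wave equations [1,7,18], and $R$ cancels from them. For $m\ge2$ the range remains, but only in a logarithm. Result 2 gives the following limiting ranges for the error of Eq. (17).

| Partial wave | Range of $(E_n-E_n^B)/\Delta$ |
|---|---|
| $m=0,1$ | $[0,\,1]$ |
| $m=2$ | $[-1/2,\,1]$ |
| $m\ge3$ | $[0,\,(m-1)/(m-2)]$ |

The potential-dependent constant that Ref. [7] found for $p$ waves is part of the phase shift. Once $\delta_1$ is given, the $p$ wave obeys the same optimal bound as the $s$ wave, whether or not there is a bound state. All higher waves are universal to the same order.

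## 5. Phase Shifts from Several Traps

One level leaves the energy uncertainty of Eq. (8). Several frequencies reduce it. Instead of extrapolating at fixed energy as in Ref. [8], we extrapolate at a fixed matching angle, which turns the problem into ordinary eigenvalue perturbation theory.

Choose an angle $\alpha_0$, and take levels $z^{(j)}$ in distinct traps $t_1,\dots,t_N$ such that $\beta(z^{(j)},t_j)=\alpha_0$ modulo $\pi$. This condition involves only the levels and the known function in Eq. (4). By Eq. (8), each such level lies in $[\zeta,\zeta+t_j]$ for a solution $\zeta$ of $\alpha(\zeta)=\alpha_0$ modulo $\pi$. We use levels belonging to the same $\zeta$. If $\zeta>0$, its value and Eq. (3) give a point of the phase-shift curve.

The solutions $\zeta$ are the eigenvalues of $K(\alpha_0)$, and they are simple. Let $g>0$ be a lower bound on the distance from $\zeta$ to the others. This distance is the energy over which $\alpha$ changes by $\pi$, and it need not be small on resonance. Assume $t_j<g$ for all $j$.

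Restricting a trapped eigenstate to $\mathcal K$ shows that $z^{(j)}$ is an eigenvalue of $K(\alpha_0)+t_jX$. Now $\|X-\frac12\|\le\frac12$. For complex $|t|<g$, the circle of radius $g/2$ around $\zeta$ therefore lies in the resolvent set of $K(\alpha_0)+t(X-\frac12)$. The circle encloses a single eigenvalue $\zeta+f(t)$, where $f$ is analytic, $f(0)=0$ and $|f|<g/2$ [16, Ch. VII]. Since $|z^{(j)}-t_j/2-\zeta|\le t_j/2<g/2$, we get

$$z^{(j)}=\zeta+\tfrac12t_j+f(t_j).$$

For $N\ge2$, polynomial interpolation reproduces the linear part exactly. Hermite's formula for the remainder at $t=0$ is

$$\frac1{2\pi i}\oint\frac{f(\tau)}{\tau}\prod_{j=1}^N\frac{t_j}{t_j-\tau}\,d\tau .$$

Letting the contour approach $|\tau|=g$ gives the following.

**Result 3.** *Under the conditions above, for $N\ge2$,*

$$\Bigg|\,\zeta-\sum_{j=1}^Nz^{(j)}\prod_{i\ne j}\frac{t_i}{t_i-t_j}\Bigg|\le\frac g2\prod_{j=1}^N\frac{t_j}{g-t_j}. \tag{18}$$

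The error is of order $\prod_j(R/b_j)^4$. The interaction enters the bound only through $g$, which is itself a property of the phase shift.

Suitable levels always exist when $\zeta>0$. The energy $\zeta+t/2+f(t)$ is a trapped level whenever its exterior angle equals $\alpha_0$ modulo $\pi$. The non-interacting levels have spacing $4\sqrt t$, so by Sturm's oscillation theorem this angle is $-\pi\zeta/(4\sqrt t)+O(1)$ as $t\to0$. By continuity there is a sequence of admissible traps with $t_j^{-1/2}=4j/\zeta+O(1)$. For the first $N$ of them, the right side of Eq. (18) is at most $C^N/(N!)^2$ for some constant $C$. The weakest of these traps alone guarantees only $O(N^{-2})$.

## 6. Conclusions and Outlook

The phase shift and the range confine each trapped level to a computable interval narrower than $\frac12\mu\omega^2R^2$, and they determine nothing further about that level. The universal equations (14) and (17) are accurate to the same order in every partial wave, including on resonance, with the optimal constants of Eq. (13). The leading trap correction obeys the optimal bounds (16), and the trap dependence can be removed to any order with the error bound (18).

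Results 1 and 3 remain valid when a known bounded local potential, such as a van der Waals or Coulomb tail, acts for $r>R$. One uses the solutions in that potential in Eqs. (3) and (4), and the proofs are unchanged. Result 2 has been proved only for finite range, and we have not computed its smallness thresholds.

Two questions remain open. One is the analogue of Eq. (13) in the presence of a van der Waals tail. The other arises because the interactions that fill the interval (7) are non-local. It would be useful to know how much of that interval is reached by local potentials when only a few effective-range parameters are prescribed.

## Appendix A. Comparison of the Exterior Angles

For bounded $z$ and small $t$ we have $|\eta|\le c_1t$ and $|\beta'|\ge c_0$. Equation (11) follows with $\kappa_\pm=\pm2c_1/c_0$.

Now take $\kappa_+=\max(0,\sigma)+\epsilon$ and $\kappa_-=\min(0,\sigma)-\epsilon$. Suppose that one of the two inequalities in Eq. (11) fails along a sequence $(x_j,t_j)\to(0,0)$ of energies and traps. Passing to a subsequence, we may assume $\beta(x_j)\to\beta_*$ modulo $\pi$. With $\eta_j=\beta_B(x_j)-\beta(x_j)$, failure of the inequality containing $\kappa_\pm$ means

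$$0<\big|\beta(x_j+\kappa_\pm t_j)-\beta(x_j)\big|\le\mp\eta_j=O(t_j).$$

The mean value theorem gives an intermediate energy $\xi_j$ with $|\kappa_\pm|\,|\beta'(\xi_j)|\le\mp\eta_j/t_j$. By monotonicity, $\beta(\xi_j)$ also tends to $\beta_*$.

Up to sign, the exterior solutions at $(\xi_j,t_j)$ therefore converge locally uniformly to the solution $w_*$ of Eq. (2) with $z=t=0$ and angle $\beta_*$. Equation (5) and Fatou's lemma give

$$|\kappa_\pm|\int_1^\infty w_*^2\,dr\le\mp\,\partial_t\eta(\beta_*,0,0). \tag{A.1}$$

Thus $w_*$ is square integrable. For $\nu\le1$ no non-zero solution has this property, which is a contradiction.

For $\nu>1$ we must have $w_*=\sin\beta_*\,r^{1/2-\nu}$, so the integral equals $\sin^2\beta_*/(2\nu-2)$. At $z=0$ and small $t$, the solution with angle $\beta_*$ has $B/A=O(t)$. By the expansion of $\theta$, switching off $t$ at fixed $B/A$ lowers its logarithmic derivative at $r=1$ by $Dt+O(t^2)$. Hence

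$$\partial_t\eta(\beta_*,0,0)=D\sin^2\beta_* . \tag{A.2}$$

Equation (A.1) becomes $|\kappa_\pm|\le\pm\sigma$, contrary to the choice of $\kappa_\pm$.

## Appendix B. Extremal Local Potentials

### B.1 The case $\nu>1$

Let $V$ be local, with a positive zero-energy solution $u_0$ equal to $r^{1/2-\nu}$ for $r\ge1$. Then $H\ge0$, so $z_0\ge0$. Take a smooth cutoff $\chi$ that equals one on $[0,1]$ and zero beyond $2$. In our units $b=t^{-1/4}$. The energy of the unnormalized trial function $\chi(r/b)u_0$ is

$$\sqrt t\int_0^\infty\big[\chi'(r/b)^2+(r/b)^2\chi(r/b)^2\big]u_0^2\,dr=o(\sqrt t)$$

by dominated convergence. Thus $z_0=o(\sqrt t)$. The bound already proved gives $z_0^B=z_0+O(t)=o(\sqrt t)$.

Fix $\nu'$ with $1<\nu'<\nu$. For $|z|\le2\sqrt{(\nu^2-\nu'^2)t}$ we have

$$\frac{\nu^2-1/4}{r^2}+tr^2-z\ge\frac{\nu'^2-1/4}{r^2}>0 .$$

The maximum principle then gives $0<w(r)/w(1)\le r^{1/2-\nu'}$. Any limit of $w/w(1)$ as $t\to0$ is a zero-energy solution obeying this bound, so it equals $r^{1/2-\nu}$. Put $L=\cot\beta$. By dominated convergence and Eq. (A.2), uniformly on this energy range,

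$$\partial_zL=\int_1^\infty\frac{w^2}{w(1)^2}\,dr\to\frac1{2\nu-2},\qquad\cot\beta_B=L-Dt+o(t).$$

Let $M(z,t)$ be the logarithmic derivative of the trapped interior solution at $r=1$. It is analytic near $(0,0)$, where Green's identity gives $\partial_zM=-N_0$ and $\partial_tM=N_2$. The exact and universal equations are

$$M(z_0,t)=L(z_0),\qquad M(z_0^B,0)=L(z_0^B)-Dt+o(t).$$

Subtracting them yields Eq. (15).

Now choose any smooth positive $u_0$ that is proportional to $r^{1/2+\nu}$ near the origin and equals $r^{1/2-\nu}$ near and beyond $r=1$. It defines a bounded local potential $V=u_0''/u_0-(\nu^2-\frac14)/r^2$ of range $R$. Letting $N_0\to0$ makes the ratio in Eq. (15) tend to $\sigma$. Letting $N_0\to\infty$, with the weight concentrated near $r=0$ or $r=1$, makes it tend to $0$ or $1$. These values include both limits in Eq. (13).

### B.2 The case $\nu\le1$

Choose $0<r_1<r_2<1$. On $(r_1,r_2)$ let $V$ be the constant for which the lowest Dirichlet eigenvalue of $H_0+V$ on that interval is zero. On the rest of $(0,1)$ let $V=V_0$.

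As $V_0\to\infty$ at fixed small $t$, monotone convergence of the quadratic forms separates the well from the exterior. The exterior levels are at least $2(1+\nu)\sqrt t>t$. Hence $z_0^-\to0$, while $z_0$ tends to a value in $[tr_1^2,tr_2^2]$ by min-max.

Since $\sigma=0$, Eq. (12) gives $|z_0^B-z_0^-|<\epsilon t$ for all large $V_0$. Placing the well near $r=0$ or $r=1$ therefore brings $(z_0-z_0^B)/t$ arbitrarily close to $0$ or $1$.

## References

1. T. Busch, B.-G. Englert, K. Rzążewski and M. Wilkens, Found. Phys. **28**, 549 (1998).
2. T. Stöferle *et al.*, Phys. Rev. Lett. **96**, 030401 (2006).
3. D. Blume and C. H. Greene, Phys. Rev. A **65**, 043613 (2002); E. L. Bolda, E. Tiesinga and P. S. Julienne, Phys. Rev. A **66**, 013403 (2002).
4. R. Stock, A. Silberfarb, E. L. Bolda and I. H. Deutsch, Phys. Rev. Lett. **94**, 023202 (2005); Z. Idziaszek and T. Calarco, Phys. Rev. Lett. **96**, 013201 (2006).
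5. S.-K. Yip, Phys. Rev. A **78**, 013612 (2008).
6. A. Suzuki, Y. Liang and R. K. Bhaduri, Phys. Rev. A **80**, 033601 (2009), arXiv:0908.2204.
7. N. T. Zinner, *Universal two-body spectra of ultracold harmonically trapped atoms in two and three dimensions*, arXiv:1111.1565.
8. T. Luu, M. J. Savage, A. Schwenk and J. P. Vary, Phys. Rev. C **82**, 034003 (2010).
9. X. Zhang, Phys. Rev. C **101**, 051602 (2020), arXiv:1905.05275.
10. *Charged-particle scattering from trapped spectra: a data-driven generalization of trap-contamination-free BERW*, arXiv:2509.11072.
11. T. Weiss Attia, I. Horin and B. Bazak, *Coupled-channel scattering from artificial confinement*, arXiv:2608.26865.
12. Y. Chen and B. Gao, Phys. Rev. A **75**, 053601 (2007).
13. E. P. Wigner and L. Eisenbud, Phys. Rev. **72**, 29 (1947); E. P. Wigner, Phys. Rev. **98**, 145 (1955).
14. H.-W. Hammer and D. Lee, Ann. Phys. **325**, 2212 (2010).
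15. H. Ekstein, Phys. Rev. **117**, 1590 (1960); F. Coester, S. Cohen, B. Day and C. M. Vincent, Phys. Rev. C **1**, 769 (1970).
16. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).
17. *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.
18. K. Kanjilal and D. Blume, Phys. Rev. A **73**, 060701(R) (2006).
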